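\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\FS}{\mathrm{FS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The extent of the failure of Khintchine's theorem\\
along polynomial images of IP$_0$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

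\begin{document}
\maketitle

\begin{abstract}
Let $p\in\Z[x]$ have degree $d\geq2$ and $p(0)=0$. Zelada constructed a
rigid Gaussian system and a set $A$ of measure $1/2$ for which
$\mu(A\cap T^{-p(n)}A)<1/6+\epsilon$ on an IP$_0$ set. We show that the
correlation can be made smaller than $\mu(A)^s-\epsilon$ for any
$s<2^d$. One mildly mixing Gaussian system and one IP$_0$ set, which can
be found inside any prescribed IP$_0$ set, work for all polynomials.
Conversely, for every Gaussian system, every measurable set $A$ and every
$\epsilon>0$, the set
\[
\{n\in\N\mid \mu(A\cap T^{-p(n)}A)>\mu(A)^{2^{d+1}}-\epsilon\}
\]
is IP$_0^*$. For Gaussian systems this answers, in every degree, the
single recurrence case of a question of Bergelson. For each value of
$\mu(A)$ we also find the best lower bound valid in all Gaussian systems,
up to a bounded shift of the degree.
\end{abstract}

\noindent\textbf{Key words}: Polynomial recurrence, IP$_0$ sets, Gaussian
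systems, reverse hypercontractivity.\\
\textbf{MSC classification}: 37A05 (Primary) 37A46; 60G15; 05D10
(Secondary).

\section{Introduction}

Given integers $n_1,n_2,\dots$ and a finite set of indices $\alpha$,
write $n_\alpha=\sum_{i\in\alpha}n_i$, and let $\FS(n_1,n_2,\dots)$ be
the set of these sums with $\alpha\neq\emptyset$. A subset of $\N$ is
\emph{IP} if it contains the finite sums of an infinite increasing
sequence, and \emph{IP$^*$} if it meets every IP set. By a \emph{system}
we mean an invertible probability preserving system
$(X,\mathcal A,\mu,T)$. Khintchine's recurrence theorem has the following
polynomial form.

\begin{thm}[Bergelson, Furstenberg and McCutcheon
{\cite[Corollary 2.1]{BFM}}]\label{thm:BFM}
If $p\in\Z[x]$ and $p(0)=0$, then for every system, every
$A\in\mathcal A$ and every $\epsilon>0$, the set
$\{n\in\N\mid\mu(A\cap T^{-p(n)}A)>\mu(A)^2-\epsilon\}$ is
{\rm IP$^*$}.
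\end{thm}

A subset of $\N$ is \emph{IP$_0$} if for every $r$ it contains
$\FS(n_1,\dots,n_r)$ for some $n_1<\dots<n_r$. It is \emph{IP$_0^*$} if it
meets every IP$_0$ set. We will use the Ramsey property of this class: if
a finite union of sets is IP$_0$, then so is one of them
(see \cite[Proposition 2.3]{BR}). For non-linear $p$, the set in
Theorem~\ref{thm:BFM} need not be IP$_0^*$.

\begin{thm}[Zelada {\cite[Theorem A$'$ and Proposition B$'$]{Z1}}]
\label{thm:Z}
Let $p\in\Z[x]$ satisfy $p(0)=0$ and $\deg p\geq2$. There are a rigid,
weakly mixing Gaussian system and a set $A$ of measure $1/2$ such that
$\{n\in\N\mid\mu(A\cap T^{-p(n)}A)<1/6+\epsilon\}$ is {\rm IP$_0$} for
every $\epsilon>0$.
\end{thm}

One would like to know how far below $\mu(A)^2$ the correlation can be
pushed, and above all whether it can be pushed to zero.

\begin{question}[{\cite[p.~41]{B}, \cite[Question 1.4]{Z1}}]\label{q:main}
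If $p(0)=0$ and $\mu(A)>0$, must
$\{n\in\N\mid\mu(A\cap T^{-p(n)}A)>c\}$ be IP$_0^*$ for some $c>0$?
\end{question}

To state our results, let $\Phi$ be the standard normal distribution
function. For standard jointly normal variables $Y,Y'$ with correlation
$\rho$, put
\[
J_\rho(a,b)=\mathbb P\big(Y\leq\Phi^{-1}(a),\ Y'\leq\Phi^{-1}(b)\big),
\qquad
G_d(\delta)=J_{-1+2^{1-d}}(\delta,\delta).
\]
Thus $G_1(\delta)=\delta^2$ is Khintchine's bound and $G_2(1/2)=1/6$ is
the constant in Theorem~\ref{thm:Z}. For $0<\delta<1$ the numbers
$G_d(\delta)$ decrease strictly with $d$, and we will see in Section~2
that
\begin{equation}\label{eq:G}
G_d(\delta)\leq 2^{-d/2}\exp(-2^{d-1}t^2)
\qquad\text{when }\delta=\Phi(-t),\ t\geq0.
\end{equation}
Since $\log(1/\delta)\sim t^2/2$, this gives
$G_d(\delta)\leq\delta^{2^d-o(1)}$ as $\delta\to0$. Recall that a system
is \emph{mildly mixing} if the only $f\in L^2(\mu)$ with $T^{m_k}f\to f$
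for some $m_k\to\infty$ are the constants.

\begin{thmA}
Let $\Gamma_0$ be an {\rm IP$_0$} set. There are an {\rm IP$_0$} set
$\Gamma\subseteq\Gamma_0$ and a mildly mixing Gaussian system
$(X,\mathcal A,\mu,T)$ with the following property. For every
$p\in\Z[x]$ of degree $d\geq2$ with $p(0)=0$, every $\delta\in(0,1)$ and
every $\epsilon>0$, there is an $A\in\mathcal A$ with $\mu(A)=\delta$
such that
\[
\mu(A\cap T^{-p(n)}A)<G_d(\delta)+\epsilon
\qquad\text{for all but finitely many }n\in\Gamma.
\]
In particular, for every $s<2^d$ there are $A\in\mathcal A$ and
$\epsilon>0$ for which
$\{n\in\N\mid\mu(A\cap T^{-p(n)}A)>\mu(A)^s-\epsilon\}$ is not
{\rm IP$_0^*$}.
\end{thmA}

So the failure occurs at every measure, and for fixed $\delta<1/2$ the
correlation can be doubly exponentially small in the degree. It also has
nothing to do with rigidity. Our second and main result shows that no
Gaussian system does much worse.

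\begin{thmB}
There is an absolute constant $k_0\in\N$ such that the following holds.
Let $(X,\mathcal A,\mu,T)$ be a Gaussian system, let $p\in\Z[x]$ have
degree $d\geq2$ and $p(0)=0$, and let $A\in\mathcal A$ have measure
$\delta\in(0,1)$. Then for every $\epsilon>0$ the set
\[
\Big\{n\in\N\ \Big|\ \mu(A\cap T^{-p(n)}A)>
\max\big\{\delta^{2^{d+1}},\,G_{d+k_0}(\delta)\big\}-\epsilon\Big\}
\]
is {\rm IP$_0^*$}.
\end{thmB}

No ergodicity is assumed, and $A$ is an arbitrary measurable set. Hence
Question~\ref{q:main} has a positive answer for all Gaussian systems and
their factors. In this class, the best exponent that can replace
Khintchine's exponent $2$ lies between $2^d$ and $2^{d+1}$. The best bound
for sets of a given measure $\delta$ lies between $G_{d+k_0}(\delta)$ and
$G_d(\delta)$.

\begin{rem}
We do not determine the exact exponent, and we do not answer
Question~\ref{q:main} for arbitrary systems. A positive answer would
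follow from the density polynomial Hales--Jewett conjecture
\cite[Theorem A1]{BZ}; see also \cite[Section 5]{F}.
\end{rem}

We now describe the closest earlier work. For actions of
$\mathbb F_2^\omega$, Zelada \cite[Theorem A]{Z2} found polynomial maps of
degree $d$ and sets of measure $\delta\leq1/2$ with correlation close to
$\delta/2^d$. This is smaller than $G_d(\delta)$ at $\delta=1/2$ and much
larger for small $\delta$. He also proved recurrence in that setting for
$\delta\geq1/2-2^{-d-3}$. The idea of using random polynomials over
$\mathbb F_2$ that rarely vanish comes from \cite{Z1,Z2}; see also
\cite[Proposition 5.3]{DS}. Separated Riesz products, and the use of
Gaussian half-spaces to turn a negative Fourier coefficient into a
recurrence exponent, appear in Farhangi's work \cite{F} on other sets of
times. Our proof of Theorem A builds on these ideas.

For Theorem B the natural tool is Borell's reverse hypercontractive
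inequality \cite{Bo1}. It requires a correlation operator of norm less
than one, and the weak limits that occur here can have norm one. We show
instead that their spectra lie in the image of a sector under
$z\mapsto e^{-z}$. We then prove that this suffices when the same set
appears on both sides of the correlation (Proposition~\ref{prop:gauss}).
The distinction between one set and two sets was studied for finite
product spaces by H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}.

Section 2 collects facts about Gaussian systems. Section 3 derives
Theorem A from a lemma on spectral measures, which is proved in
Section 4. Section 5 contains the proof of Theorem B.

\section{Background on Gaussian systems}

Write $e(x)=e^{2\pi ix}$, $[r]=\{1,\dots,r\}$ and
$\hat\sigma(m)=\int_\T e(m\theta)\,d\sigma(\theta)$. Let $\sigma$ be a
symmetric Borel probability measure on $\T$. The \emph{Gaussian system}
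of $\sigma$ is the shift $T$ on $X=\R^\Z$, where $\mu$ is the law of the
centered stationary Gaussian process with covariance $\hat\sigma$. Let
$H\subseteq L^2(\mu)$ be the closed real span of the coordinates, and let
$U$ be the restriction of $T$ to $H$. For G.1--G.3 below see
\cite[Chapters 8 and 14]{CFS} and \cite[Chapter 4]{J}.

\begin{enumerate}
\item[G.1] The elements of $H$ are centered and jointly normal. The
complexification $H_\CC$ can be identified with $L^2(\sigma)$ in such a
way that $U$ is multiplication by $e(\theta)$ and $H$ consists of the $f$
with $f(-\theta)=\overline{f(\theta)}$.

\item[G.2] The space $L^2(\mu)$ is the orthogonal sum of the chaoses, the
$k$th of which is the $k$th symmetric tensor power of $H_\CC$. Each
contraction $V$ of $H$ has a \emph{second quantization} $\Q(V)$. This is
a Markov operator which acts as $V^{\otimes k}$ on the $k$th chaos. The
map $\Q$ preserves products and adjoints, it is continuous for the weak
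operator topologies, and $\Q(U^m)=T^m$.

\item[G.3] The operators $\Q(V)$ are defined in the same way over any
separable real Hilbert space. Over $\R^m$, with the standard Gaussian
measure and a standard Gaussian vector $\xi$,
\[
\Q(V)f(x)=\E f\big(V^*x+(I-V^*V)^{1/2}\xi\big).
\]

\item[G.4] If $f,g:\R^m\to[0,1]$ are measurable and
$\|V\|\leq\lambda$, where $0<\lambda<1$, then
\[
\langle\Q(V)f,g\rangle\geq J_{-\lambda}(\E f,\E g).
\]
Indeed, Borell's noise stability theorem \cite{Bo2} (for the functional
form see \cite{MN}) states that
$\langle\Q(\lambda I)f,g\rangle\leq J_\lambda(\E f,\E g)$. Apply it to
$\Q(V/\lambda)f$ and $1-g$.

\item[G.5] The derivative of $J_\rho$ in $\rho$ is the bivariate normal
density \cite{P}. So, for $a=\Phi(x)$ and $b=\Phi(y)$,
\[
J_\rho(a,b)=(a+b-1)_++\frac1{2\pi}\int_{-1}^{\rho}
\exp\Big(-\frac{(x+y)^2}{4(1+u)}-\frac{(x-y)^2}{4(1-u)}\Big)
\frac{du}{\sqrt{1-u^2}}.
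\]
\end{enumerate}

Taking $x=y=-t$ in G.5 and using
$\arccos(1-2^{1-d})=2\arcsin(2^{-d/2})\leq\pi2^{-d/2}$, we obtain
\eqref{eq:G}. The same formula gives
\begin{equation}\label{eq:compl}
G_d(\delta)=2\delta-1+G_d(1-\delta).
\end{equation}

\section{Proof of Theorem A}

The following lemma is proved in the next section.

\begin{lem}\label{lem:spec}
Every {\rm IP$_0$} set $\Gamma_0$ contains an {\rm IP$_0$} set $\Gamma$
with the following property. For every $p\in\Z[x]$ of degree $d\geq2$
with $p(0)=0$ and every $\lambda\in(0,1)$, there is a symmetric
probability measure $\sigma$ on $\T$ such that
\begin{enumerate}
\item[\rm(a)] $\hat\sigma(p(n))\to-\lambda(1-2^{1-d})$ as $n\to\infty$ in
$\Gamma$;
\item[\rm(b)] $\displaystyle\limsup_{m\to\infty}
\Big|\int e(m\theta)h(\theta)\,d\sigma\Big|\leq\lambda\int|h|\,d\sigma$
for every $h\in L^1(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem A]
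Take $\Gamma$ from Lemma~\ref{lem:spec}. List the pairs $(p,\lambda)$
with $\lambda$ rational as $(p_i,\lambda_i)_{i\in\N}$, and let $\sigma_i$
be the corresponding measures. We use the Gaussian system of
$\sigma=\sum_i2^{-i}\sigma_i$.

The function $f_i=(d\sigma_i/d\sigma)^{1/2}$ is real and even. By G.1 it
corresponds to a standard normal variable $Y_i\in H$ with
$\langle U^mY_i,Y_i\rangle=\hat\sigma_i(m)$. The set
$A=\{Y_i\leq\Phi^{-1}(\delta)\}$ has measure $\delta$. If $p_i=p$, then
(a) gives
\[
\mu(A\cap T^{-p(n)}A)=J_{\hat\sigma_i(p(n))}(\delta,\delta)
\longrightarrow J_{-\lambda_i(1-2^{1-d})}(\delta,\delta)
\qquad(n\to\infty,\ n\in\Gamma).
\]
The limit is less than $G_d(\delta)+\epsilon$ when $\lambda_i$ is close
enough to $1$.

To check mild mixing, suppose that $T^{m_j}f\to f$ with $m_j\to\infty$.
After passing to a subsequence, $e(m_j\theta)$ has a weak$^*$ limit
$v\in L^\infty(\sigma)$. By (b), $|v|\leq\lambda_i$ holds
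$\sigma_i$-almost everywhere, so $|v|<1$ holds $\sigma$-almost
everywhere. Let $V$ be multiplication by $v$. By G.2 we have $\Q(V)f=f$.
On the $k$th chaos $\Q(V)$ is multiplication by
$v(\theta_1)\cdots v(\theta_k)$, which fixes no non-zero vector when
$k\geq1$. Hence $f$ is constant.

Finally, if $s<2^d$, then \eqref{eq:G} provides $\delta$ and $\epsilon>0$
with $G_d(\delta)+2\epsilon<\delta^s$. This proves the last assertion.
\end{proof}

\section{Proof of Lemma \ref{lem:spec}}

The measures will be infinite products of trigonometric polynomials, with
one factor for each finite piece of $\Gamma$. In Subsection 4.1 we choose
the generators of the pieces, in Subsection 4.2 we construct the factors,
and in Subsection 4.3 we multiply them.

\subsection{Generators without small relations}

\begin{lem}\label{lem:generic}
Let $\Gamma_0$ be {\rm IP$_0$} and let $\mathcal Q$ be a finite set of
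non-zero polynomials in $\Z[x_1,\dots,x_r]$. There are distinct
$n_1,\dots,n_r\in\N$ such that $\FS(n_1,\dots,n_r)\subseteq\Gamma_0$ and
$Q(n_1,\dots,n_r)\neq0$ for all $Q\in\mathcal Q$.
\end{lem}

\begin{proof}
Let $Q^*=\prod_{i<j}(x_i-x_j)\prod_{Q\in\mathcal Q}Q$ and let
$N>\deg Q^*$. Choose $m_1<\dots<m_{rN}$ whose finite sums lie in
$\Gamma_0$, and split them into $r$ blocks of length $N$. The initial
partial sums of the $i$th block form a set $E_i$ with $N$ elements. The
polynomial $Q^*$ cannot vanish on all of $E_1\times\dots\times E_r$, and
any point where it does not vanish has the required properties.
\end{proof}

\subsection{Constructing the factors}

Let $p$ have degree $d$ and $p(0)=0$. Let $\mathcal S$ be the family of
sets $S\subseteq[r]$ with $1\leq|S|\leq d$. For $S\in\mathcal S$, let
$P_S$ be the sum of those terms of $p(x_1+\dots+x_r)$ which involve
exactly the variables indexed by $S$. Each $P_S$ has a non-zero term of
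degree $d$, and different $P_S$ share no monomial. They are therefore
linearly independent. For $\alpha\subseteq[r]$,
\begin{equation}\label{eq:expand}
p_\alpha:=p\Big(\sum_{i\in\alpha}x_i\Big)
=\sum_{S\in\mathcal S,\ S\subseteq\alpha}P_S.
\end{equation}

\begin{lem}\label{lem:factor}
For every such $p$ and every $r\in\N$ there are a finite set
$\mathcal Q=-\mathcal Q\subseteq\Z[x_1,\dots,x_r]$ of polynomials without
constant term, containing $0$ and all the $p_\alpha$, and numbers
$c_Q=c_{-Q}\in[-1,1]$ with $c_0=1$, such that
\begin{enumerate}
\item[\rm(i)] $\sum_{Q\in\mathcal Q}c_Q\,e(Q(\mathbf n)\theta)\geq0$ for
all $\mathbf n\in\Z^r$ and $\theta\in\T$;
\item[\rm(ii)] $|c_{p_\alpha}+1-2^{1-d}|<1/r$ for all non-empty
$\alpha\subseteq[r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_{ij}$, $i\in[d]$, $j\in[r]$, be independent and uniform in
$\mathbb F_2$, and put
\[
q(\alpha)=1+\prod_{i=1}^d\Big(1+\sum_{j\in\alpha}a_{ij}\Big)\in\mathbb F_2.
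\]
Expanding the product, we can write
$q(\alpha)=\sum_{S\in\mathcal S,\,S\subseteq\alpha}b_S$ with random
$b_S\in\{0,1\}$ that do not depend on $\alpha$. If $\alpha\neq\emptyset$,
the $d$ factors are independent and uniform. Hence $q(\alpha)=0$ with
probability $2^{-d}$, and $\E(-1)^{q(\alpha)}=-1+2^{1-d}$.

For $L\in\N$, let $\mathcal Q$ consist of the polynomials
$Q=\sum_Sk_SP_S$ with integers $|k_S|\leq L$, and set
\[
c_Q=\E(-1)^{\sum_Sk_Sb_S}\cdot\prod_S\Big(1-\frac{|k_S|}{L+1}\Big).
\]
The sum in (i) equals $\E\prod_SK_L(P_S(\mathbf n)\theta+b_S/2)$, where
$K_L\geq0$ is the Fej\'er kernel. By \eqref{eq:expand}, (ii) holds when
$L$ is large.
\end{proof}

\subsection{Proof of Lemma \ref{lem:spec}}

\begin{proof}
\emph{Defining $\Gamma$.} List the polynomials of degree at least two
without constant term as $p^{(1)},p^{(2)},\dots$. Let $\mathcal Q_r$ be
the union of the sets given by Lemma~\ref{lem:factor} for
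$p^{(1)},\dots,p^{(r)}$ in $r$ variables. We choose
$\mathbf n_r\in\N^r$ inductively, writing
\[
F_r=\{Q(\mathbf n_r)\mid Q\in\mathcal Q_r\},\qquad
D_r=\sum_{j\leq r}\max F_j,\qquad D_0=0.
\]
By Lemma~\ref{lem:generic}, we can take $\mathbf n_r$ with distinct
coordinates so that $\FS(\mathbf n_r)\subseteq\Gamma_0$ and
\[
|Q(\mathbf n_r)-Q'(\mathbf n_r)|>2D_{r-1}+2r
\qquad\text{for all distinct }Q,Q'\in\mathcal Q_r.
\]
Indeed, this only asks that finitely many non-zero polynomials
$Q-Q'-c$ do not vanish at $\mathbf n_r$. Put
$\Gamma=\bigcup_r\FS(\mathbf n_r)$.

Each $F_j$ is symmetric and contains $0$. Let $(f_j)$ and $(f'_j)$ be
finitely supported sequences with $f_j,f_j'\in F_j$, and let $r$ be the
last index at which they differ. Then
\begin{equation}\label{eq:sep}
\Big|\sum_jf_j-\sum_jf'_j\Big|>2r.
\end{equation}

\emph{Defining $\sigma$.} Let $p=p^{(i)}$. Put $R_r=1$ for $r<i$. For
$r\geq i$, use the coefficients of Lemma~\ref{lem:factor} to define
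\[
R_r(\theta)=1-\lambda+\lambda\sum_Qc_Q\,e(Q(\mathbf n_r)\theta).
\]
Each $R_r$ is even and non-negative, and its frequencies lie in $F_r$.
Its constant coefficient is $1$, and its other coefficients have modulus
at most $\lambda$. By \eqref{eq:sep}, an integer has at most one
representation $\sum_jf_j$. So the products $\Pi_r=R_1\cdots R_r$ are
probability densities, and each of their Fourier coefficients is
eventually constant in $r$. They converge weakly to a symmetric
probability measure $\sigma$ with
\[
\hat\sigma\Big(\sum_jf_j\Big)=\prod_j\hat R_j(f_j),
\]
and $\hat\sigma$ vanishes at all other integers. In particular,
$\hat\sigma(p_\alpha(\mathbf n_r))=\lambda c_{p_\alpha}$ for $r\geq i$
and $\alpha\neq\emptyset$. This proves (a).

\emph{Proof of (b).} By density we may assume that $h$ is a trigonometric
polynomial. Take $r$ at least as large as its degree. Write
$\sigma=\Pi_r\sigma'$, where $\sigma'$ is the weak limit of the products
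of the $R_j$ with $j>r$. Then
\[
\int e(m\theta)h\,d\sigma
=\sum_{|k|\leq r+D_r}\widehat{h\Pi_r}(k)\,\hat\sigma'(m-k).
\]
A non-zero term requires $k=l+\sum_{j\leq r}f_j$ with $|l|\leq r$, and
$m-k=\sum_{j>r}f_j$. Thus $m=l+\sum_jf_j$. By \eqref{eq:sep}, this
determines the $f_j$ with $j>r$, and hence it determines $k$. So at most
one term is non-zero. If $m>r+D_r$, then $m-k\neq0$ and
$|\hat\sigma'(m-k)|\leq\lambda$. The upper limit in (b) is therefore at
most $\lambda\int|h|\Pi_r\,d\theta$. Letting $r\to\infty$ proves (b).
\end{proof}

\section{Proof of Theorem B}

In Subsections 5.1 and 5.2 we locate the spectrum of a weak limit of
$U^{p(n)}$ along an IP$_0$ set. In Subsection 5.3 we prove two correlation
inequalities for operators with such a spectrum. We combine the two steps
in Subsection 5.4.

\subsection{An averaging inequality}

For a finite set $F$, let $\mathcal P_d(F)$ be the set of maps from
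subsets of $F$ to $\T$ of the form
\[
q(\alpha)=\sum_{S\subseteq\alpha,\ |S|\leq d}\theta_S.
\]
Here $S=\emptyset$ is allowed. Let $\tau_i$, $i\in F$, be independent and
uniform on $[0,1]$, and let $\alpha_t=\{i\in F\mid\tau_i\leq t\}$. Put
$N(x)=|e(x)-1|^2\in[0,4]$. The next lemma is an analytic counterpart of
the classical fact that a non-zero multilinear polynomial of degree $d$ is
non-zero on at least a $2^{-d}$ fraction of the Boolean cube. For related
lower bounds see \cite[Corollary C and Proposition E]{Z2}.

\begin{lem}\label{lem:avg}
For all $d\geq0$ and $\epsilon>0$ there is a $C=C(d,\epsilon)\geq0$ such
that for every finite $F$, every $q\in\mathcal P_d(F)$ and all
$0<a\leq b\leq1$,
\[
\int_a^b\E N(q(\alpha_t))\,\frac{dt}t\ \geq\
\big(2^{-d}N(q(\emptyset))-\epsilon\big)\log\frac ba-C.
\]
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$ and
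$\gamma\in(0,1/2)$, and set
\[
\kappa=2^{-d},\qquad C'=C(d-1,\gamma),\qquad
\ell=\frac{C'+\log(2/\gamma)}\gamma,\qquad M=e^\ell.
\]
All implied constants below are absolute. Define
\begin{gather*}
\psi(t)=\E N(q(\alpha_t)),\qquad
\varphi(t)=\E N\big(q(\alpha_t)-q(\emptyset)\big),\\
D(s,u)=\E N\big(q(\alpha_{s+u})-q(\alpha_s)\big).
\end{gather*}
For $s+u\leq1$, the set $\beta=\alpha_{s+u}\setminus\alpha_s$ has the law
of $\alpha_u$. Given $\beta$, the elements of $F\setminus\beta$ belong to
$\alpha_s$ independently with probability $s/(1-u)$. The map
$\alpha\mapsto q(\alpha\cup\beta)-q(\alpha)$ lies in
$\mathcal P_{d-1}(F\setminus\beta)$, and its value at $\emptyset$ is
$q(\beta)-q(\emptyset)$. Since $ds/s$ is invariant under dilations, the
induction hypothesis gives
\begin{equation}\label{eq:IH}
\int_c^{c'}D(s,u)\,\frac{ds}s\geq
(2\kappa\varphi(u)-\gamma)\log\frac{c'}c-C'
\qquad(0<c\leq c'\leq1-u).
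\end{equation}

Fix $0<c\leq1/M$. For fixed $(\tau_i)$, consider the random variable
$Y=e(q(\alpha_{cM^y}))$, where $y$ is uniform on $[0,1]$. Let
$\mathcal V(c)$ be its variance, averaged over $(\tau_i)$. Then
\[
\mathcal V(c)=\frac1{\ell^2}\iint_{c\leq s<s+u\leq cM}
D(s,u)\,\frac{ds\,du}{s(s+u)}.
\]
We keep only the region where $c/\gamma\leq u\leq cM/2$ and
$c\leq s\leq\gamma u$. There $s+u\leq(1+\gamma)u\leq cM\leq1$, so
\eqref{eq:IH} yields
\begin{align}
\mathcal V(c)&\geq\frac1{(1+\gamma)\ell^2}\int_{c/\gamma}^{cM/2}
\Big((2\kappa\varphi(u)-\gamma)\log\frac{\gamma u}c-C'\Big)\frac{du}u
\notag\\
&=\kappa\int_0^12y\,\varphi(cM^y)\,dy+O(\gamma).\label{eq:var}
\end{align}
The last step uses $0\leq\varphi\leq4$ and
$C'+\log(2/\gamma)=\gamma\ell$.

For all $x_0,x_1,m\in\CC$, the Cauchy--Schwarz inequality gives
\[
|x_0-x_1|^2\leq\frac{|m-x_0|^2}{1-\kappa}+\frac{|m-x_1|^2}\kappa.
\]
When $m$ is the mean of $Y$, this can be rewritten as
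\[
\kappa|x_0-x_1|^2\leq\E_y|Y-x_1|^2+
\frac{\kappa\,\E_y|Y-x_0|^2-\operatorname{Var}Y}{1-\kappa}.
\]
Take $x_0=e(q(\emptyset))$ and $x_1=1$, average over $(\tau_i)$, and
apply \eqref{eq:var}. We obtain
\begin{equation}\label{eq:window}
\kappa N(q(\emptyset))\leq\int_0^1\Big(\psi(cM^y)
+\frac\kappa{1-\kappa}(1-2y)\varphi(cM^y)\Big)dy+O(\gamma).
\end{equation}

If $b/a\leq M$, the lemma holds with $C=4\ell$. Otherwise, integrate
\eqref{eq:window} over $a\leq c\leq b/M$ against $dc/c$. For
$g\in\{\varphi,\psi\}$ and each $y\in[0,1]$,
\[
\int_a^{b/M}g(cM^y)\,\frac{dc}c=\int_a^bg(t)\,\frac{dt}t+O(\ell).
\]
Since $\int_0^1(1-2y)\,dy=0$, the term containing $\varphi$ contributes
only $O(\ell)$. Thus
\[
\int_a^b\psi(t)\,\frac{dt}t\geq
\big(\kappa N(q(\emptyset))-O(\gamma)\big)\log\frac ba-O(\ell).
\]
Choosing $\gamma$ small in terms of $\epsilon$ completes the induction.
\end{proof}

\begin{cor}\label{cor:avg}
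Let $d\geq1$, $\kappa=2^{-d}$ and $\epsilon>0$. There are $r\in\N$ and a
probability measure $w$ on the non-empty subsets of $[r]$ such that
\[
\Big|\sum_\alpha w(\alpha)e(q(\alpha))-\kappa\Big|\leq1-\kappa+3\epsilon
\]
for all $q\in\mathcal P_d([r])$ with $q(\emptyset)=0$.
\end{cor}

\begin{proof}
Choose $a\in(0,1)$ with $\epsilon\log(1/a)\geq C(d,\epsilon)$, and then
$r$ with $(1-a)^r\leq\epsilon$. Consider the law of $\alpha_t$ when
$\log t$ is uniform on $[\log a,0]$. It gives mass at most $\epsilon$ to
$\emptyset$. Move this mass to $\{1\}$, and call the result $w$. For
$x\in\T$, Lemma~\ref{lem:avg} applied to $q+x$ gives
\[
\sum_\alpha w(\alpha)N(q(\alpha)+x)\geq\kappa N(x)-6\epsilon.
\]
With $m=\sum_\alpha w(\alpha)e(q(\alpha))$, this says that
$\Re\big(e(x)(m-\kappa)\big)\leq1-\kappa+3\epsilon$. Now maximize over
$x$.
\end{proof}

\subsection{The spectrum of a weak limit}

For $K\geq1$, let
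\[
\Sigma_K=\{0\}\cup\{e^{-z}\mid z\in\CC,\ |z|\leq K\Re z\}.
\]

\begin{lem}\label{lem:sector}
Let $H$ and $U$ be as in Section 2, let $p$ have degree $d\geq2$ and
$p(0)=0$, and let $\Gamma$ be {\rm IP$_0$}. The weak closure of
$\{U^{p(n)}\mid n\in\Gamma\}$ contains a normal contraction $V$ whose
spectrum on $H_\CC$ lies in $\Sigma_K$, where $K=2^{d+1}-1$.
\end{lem}

\begin{proof}
The contractions of $H$ form a weakly compact set. By the Ramsey
property, there is a contraction $V$ such that
$\{n\in\Gamma\mid U^{p(n)}\in\mathcal O\}$ is IP$_0$ for every weak
neighborhood $\mathcal O$ of $V$. By G.1, $V$ is a multiplication
operator, so it is normal.

Put $\kappa=2^{-d}$. Let $\xi\in H_\CC$ be a unit vector, let
$v=\langle V\xi,\xi\rangle$, and let $k\in\N$. Given $\epsilon>0$, take
$r$ and $w$ from Corollary~\ref{cor:avg}. By the choice of $V$, there are
$n_1,\dots,n_r$ such that
$|\langle U^{p(n_\alpha)}\xi,\xi\rangle^k-v^k|<\epsilon$ for all
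non-empty $\alpha\subseteq[r]$. The sequence
$m\mapsto\langle U^m\xi,\xi\rangle^k$ is the Fourier transform of a
probability measure $\nu$ on $\T$. By \eqref{eq:expand},
Corollary~\ref{cor:avg} applies to $q(\alpha)=p(n_\alpha)\theta$ for each
$\theta$. Integrating against $\nu$ and letting $\epsilon\to0$, we get
\begin{equation}\label{eq:powers}
|v^k-\kappa|\leq1-\kappa\qquad\text{for all }k\in\N.
\end{equation}
Every point of the spectrum of a normal operator is an approximate
eigenvalue. Hence \eqref{eq:powers} holds for every $v$ in the spectrum
of $V$.

Write a non-zero point of the spectrum as $v=e^{-a+i\omega}$ with
$a\geq0$ and $|\omega|\leq\pi$. If $\omega=0$, then $v\in\Sigma_K$.
Otherwise let $k$ be least such that $x=k|\omega|\geq\pi/2$, so that
$x\leq\pi$. With $\rho=e^{-ka}$, \eqref{eq:powers} gives
\[
1-\rho^2\geq2\kappa(1-\rho\cos x)\geq\kappa(1+\rho)(1-\cos x).
\]
Since $1-\cos x\geq2x/\pi$ on $[\pi/2,\pi]$, we obtain
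\[
ka\geq1-\rho\geq\kappa(1-\cos x)\geq\frac{2\kappa k|\omega|}\pi.
\]
Thus $|a-i\omega|\leq(1+\pi^24^{d-1})^{1/2}a$, which is at most
$(2^{d+1}-1)a$ for $d\geq2$.
\end{proof}

\subsection{Two Gaussian correlation inequalities}

\begin{prop}\label{prop:gauss}
There are absolute constants $c,C>0$ such that the following holds. Let
$V$ be a normal contraction of $H$ with spectrum in $\Sigma_K$, and let
$g:X\to[0,1]$ be measurable with mean $\delta$. Then
\begin{enumerate}
\item[\rm(i)] $\langle\Q(V)g,g\rangle\geq\delta^{K+1}$;
\item[\rm(ii)] $\langle\Q(V)g,g\rangle\geq cK^{-1/2}e^{-CK\eta^2}$
whenever $\delta=1/2-\eta$ with $0\leq\eta\leq1/100$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Reduction to finite dimension.} Replace $H$ by $H_\CC=H\oplus H$,
viewed as a real Hilbert space, and $V$ by $V\oplus V$. We regard $g$ as
a function of the first summand, so the correlation is unchanged. By the
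spectral theorem, $V$ is now a norm limit of complex linear operators
which are diagonal in some orthonormal basis and have eigenvalues in
$\Sigma_K\setminus\{0,1\}$. By G.2 it suffices to treat such an operator.
The conditional expectations of $g$ on the first $m$ complex coordinates
take values in $[0,1]$, have mean $\delta$, and converge to $g$ in $L^2$.
We may therefore work in $\CC^m=\R^{2m}$, with its real inner product and
standard Gaussian measure, and assume that
\[
V=e^{-Z},\qquad Z=\operatorname{diag}(z_1,\dots,z_m),\qquad
0<|z_j|\leq K\Re z_j.
\]

\emph{Proof of (i).} We use monotonicity along a heat flow, running the
flows of $Z$ and $Z^*$ at the same time. By approximation in $L^2$, we may
assume that $g$ is smooth, bounded away from zero, and constant outside a
compact set. Put
\[
u_t=\Q(e^{-tZ})g,\qquad v_t=\Q(e^{-tZ^*})g.
\]
By G.3 these functions are bounded away from zero and have bounded spatial
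derivatives. Moreover,
$\partial_tu_t=\operatorname{div}(Z\nabla u_t)-\langle x,Z\nabla u_t\rangle$,
and $v_t$ satisfies the same equation with $Z^*$ in place of $Z$. For a
smooth bounded $\phi$ with bounded gradient, Gaussian integration by parts
gives
\[
\E[\phi\,\partial_tu_t]=-\E\langle\nabla\phi,Z\nabla u_t\rangle,\qquad
\E[\phi\,\partial_tv_t]=-\E\langle\nabla\phi,Z^*\nabla v_t\rangle.
\]
Let $\beta=1/(K+1)$, $w=(u_tv_t)^\beta$, $a=\nabla\log u_t$ and
$b=\nabla\log v_t$. Taking $\phi=w/u_t$ and $\phi=w/v_t$, we find that
\begin{align*}
\frac d{dt}\E w
&=-\beta\,\E\Big[w\big(\langle(\beta-1)a+\beta b,Za\rangle
+\langle\beta a+(\beta-1)b,Z^*b\rangle\big)\Big]\\
&=\beta\,\E\Big[w\big((1-\beta)(\langle Za,a\rangle+\langle Zb,b\rangle)
-2\beta\langle Za,b\rangle\big)\Big].
\end{align*}
The condition on the $z_j$ implies
\[
2\langle Za,b\rangle\leq\sum_j|z_j|(|a_j|^2+|b_j|^2)
\leq K\big(\langle Za,a\rangle+\langle Zb,b\rangle\big).
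\]
Since $\beta K=1-\beta$, the function $t\mapsto\E w$ is non-decreasing.
By Jensen's inequality, and because $2\beta\leq1$ and $g\leq1$,
\[
\langle\Q(V)g,g\rangle^\beta=\big(\E[u_{1/2}v_{1/2}]\big)^\beta
\geq\E\big[(u_{1/2}v_{1/2})^\beta\big]\geq\E[g^{2\beta}]\geq\delta.
\]

\emph{Proof of (ii).} Write $V=RW$, where $R=e^{-\Re Z}$ and
$W=e^{-i\Im Z}$. Put
\[
S=R^K,\qquad g'=\Q(W)g,\qquad F=\Q(S)g,\qquad F'=\Q(S)g'.
\]
We have $R=S^2+(I-S^2)B$, where $B$ is diagonal with entries
$1-(1-r_j)/(1-r_j^{2K})$ and $r_j=e^{-\Re z_j}$. These entries lie in
$[0,\lambda]$ with $\lambda=1-1/(2K)$. Let $\xi,\xi_1,\xi_2$ be standard
Gaussian vectors such that $(\xi_1,\xi_2)$ is jointly Gaussian with
cross-covariance $B$ and is independent of $\xi$. The two vectors
$S\xi+(I-S^2)^{1/2}\xi_i$ are standard Gaussian with cross-covariance
$R$. Conditioning on $\xi$ and applying G.4, we get
\begin{equation}\label{eq:local}
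\langle\Q(V)g,g\rangle=\langle\Q(R)g',g\rangle
\geq\E J_{-\lambda}(F,F').
\end{equation}

By G.2, the operators $\Q(S)$ and $\Q(W)$ have a common orthonormal
eigenbasis in complex $L^2$. The eigenvalues are $e^{-Ks}$ and
$e^{i\omega}$, where $s$ is a finite sum of numbers $\Re z_j$ and $\omega$
is a corresponding sum of numbers $\pm\Im z_j$. In particular
$|\omega|\leq Ks$. Hence
\[
\|F-F'\|_2\leq\sup_{s\geq0}\big(Kse^{-Ks}\big)\,\|g-\delta\|_2
\leq\frac1{2e},
\]
and so $\mathbb P(|F-F'|>1/2)\leq e^{-2}<1/4$.

Let $\Delta=F+F'-1$ and $\eta_1=\max\{\eta,K^{-1/2}/100\}\leq1/100$. By
G.5, $J_{-\lambda}(F,F')\geq\Delta_+$. If $\E\Delta_+\geq\eta_1$, then
(ii) follows from \eqref{eq:local}. Otherwise
$\E|\Delta|=2\E\Delta_++2\eta\leq4\eta_1$. So, with probability at least
$1/4$, both $|\Delta|\leq8\eta_1$ and $|F-F'|\leq1/2$. On this event
$F,F'\in[1/5,4/5]$. On that interval $|\Phi^{-1}|\leq1$ and
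$(\Phi^{-1})'\leq4$. Thus $x=\Phi^{-1}(F)$ and $y=\Phi^{-1}(F')$ satisfy
\[
|x-y|\leq2,\qquad
|x+y|=|\Phi^{-1}(F)-\Phi^{-1}(1-F')|\leq32\eta_1.
\]
Restricting the integral in G.5 to $1/(4K)\leq1+u\leq1/(2K)$, we obtain
on this event
\[
J_{-\lambda}(F,F')\geq\frac1{8\pi\sqrt K}\exp(-1024K\eta_1^2-1).
\]
Since $K\eta_1^2\leq K\eta^2+10^{-4}$, (ii) follows from
\eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
Let $K=2^{d+1}-1$. We first claim that, for a suitable absolute constant
$k_0$, every normal contraction $V$ with spectrum in $\Sigma_K$ satisfies
\begin{equation}\label{eq:final}
\langle\Q(V)1_A,1_A\rangle\geq
L:=\max\big\{\delta^{2^{d+1}},G_{d+k_0}(\delta)\big\}.
\end{equation}
The bound $\delta^{2^{d+1}}$ is Proposition~\ref{prop:gauss}(i). For the
other bound, note that
\[
\langle\Q(V)1_A,1_A\rangle
=2\delta-1+\langle\Q(V)1_{X\setminus A},1_{X\setminus A}\rangle.
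\]
By \eqref{eq:compl}, we may therefore assume that
$\delta=1/2-\eta=\Phi(-t)$ with $t\geq0$. Then $0\leq\eta\leq t$. If
$\eta\leq1/100$, Proposition~\ref{prop:gauss}(ii) gives the lower bound
$c\,2^{-(d+1)/2}\exp(-C2^{d+1}t^2)$. If $\eta>1/100$, then
$\log(1/\delta)\leq C't^2$ for an absolute constant $C'$, and
Proposition~\ref{prop:gauss}(i) gives the lower bound
$\exp(-C'2^{d+1}t^2)$. When $k_0$ is large enough, both are at least
$2^{-(d+k_0)/2}\exp(-2^{d+k_0-1}t^2)$. By \eqref{eq:G}, this proves
\eqref{eq:final}.

Now suppose that the set in Theorem B is not IP$_0^*$. Then its
complement
\[
\Gamma=\{n\in\N\mid\mu(A\cap T^{-p(n)}A)\leq L-\epsilon\}
\]
is IP$_0$. Take $V$ from Lemma~\ref{lem:sector}. Since
$\mu(A\cap T^{-p(n)}A)=\langle\Q(U^{p(n)})1_A,1_A\rangle$, the weak
continuity of $\Q$ gives $\langle\Q(V)1_A,1_A\rangle\leq L-\epsilon$. This
contradicts \eqref{eq:final}.
\end{proof}

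\end{document}
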